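\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Finite dimensional relational symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Poisson manifold of dimension $n$ is integrated by a relational symplectic groupoid of dimension $2n$, the least possible, which is Hausdorff, has connected source fibers and is equivalent to the infinite dimensional one built from paths. The conjectured uniqueness of relational integrations is proved for connected source fibers and clean multiplication, and is shown to fail without either hypothesis.
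\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Poisson manifold is called integrable when it is the base of a symplectic groupoid \cite{W}. There are obstructions to this \cite{CrF1,CrF2}, and Cattaneo and Contreras \cite{CC} bypassed them by allowing the multiplication to be an immersed canonical relation. Their main result, \cite[Theorem 8.1]{CC}, says that every Poisson manifold is the base of a regular relational symplectic groupoid, namely the unreduced phase space of the Poisson sigma model.

This integration is infinite dimensional, and in \cite{CC} that is presented as the price of including the nonintegrable case. Whether an equivalent finite dimensional one always exists was asked in \cite[\S1]{CC0}. We know of no earlier answer, and recent work such as \cite{Mos} still uses the path space. It is also conjectured in \cite[\S9]{CC} that all regular relational integrations of a Poisson manifold are equivalent. This paper deals with both problems.

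First, we show that a Poisson manifold of dimension $n$ is always integrated by a regular relational symplectic groupoid of dimension $2n$, equivalent to the path space one (Theorem \ref{main}). No smaller dimension can occur. Our manifold is Hausdorff and second countable, and its source and target fibers are connected. Connected fibers are the hypothesis under which \cite{CC} recovers the Poisson structure, and they are what takes most of the work.

Second, we prove the uniqueness conjecture for all integrations, of finite or infinite dimension, that have connected source fibers and are \emph{clean} (Theorem \ref{unique}). Cleanness means that the multivalued product consists of smooth branches. It holds for symplectic groupoids, for the path space and for our construction. Neither hypothesis can be removed: in particular, the zero Poisson structure on $\R$ has two regular integrations with connected fibers that are not equivalent over $\R$ (Theorem \ref{counter}).

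The closest earlier work is that of Tseng and Zhu \cite{TZ}. Building on \cite{CF,CrF1}, they use transversals in the path space to obtain an \'etale stacky symplectic groupoid; see also \cite[\S2.6]{Mar}. Our symplectic atlases are a set theoretic version of their presentations, close in spirit to the diffeological groupoids of \cite{V}. If disconnected fibers are allowed, two copies of their atlas already carry a relational symplectic groupoid, by Proposition \ref{toRSG}. The new step in the existence proof is a surgery that connects all source and target fibers at once and keeps the inversion and the Hausdorff property. It combines gluing along slits, as for Riemann surfaces, with coverings of punctured neighborhoods, which Olver used to construct local Lie groups \cite{Ol,FM}. The uniqueness proof adapts the path lifting argument of \cite{CrF1,CrF2} for Lie's second theorem, of which \cite{Zhu} gives a stacky version.

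\section{Relational symplectic groupoids}

Manifolds are smooth, second countable and modeled on Banach spaces. The base $M$ is Hausdorff of dimension $n$; other manifolds are Hausdorff when we say so. An \emph{immersed Lagrangian} is the image of an immersion whose tangent spaces satisfy $\Lambda^\perp=\Lambda$. A countable union of immersed Lagrangians is again one. As in \cite{CC}, relations are composed as sets, and a product $gh$ of arrows is defined when $t(g)=s(h)$. Our signs are $\Pi^\sharp\xi=\Pi(\xi,\cdot)$ and, on a symplectic manifold, $\{f,g\}=\omega(v_f,v_g)$ with $\omega(v_f,\cdot)=df$.

\subsection{The axioms}
Let $\G$ be a weak symplectic manifold, $L\subset\G^3$ an immersed Lagrangian and $I$ an antisymplectomorphism of $\G$. Put
\[
a\cdot b=\{c\mid (a,b,Ic)\in L\},\qquad L_3=\{(a,b,c)\mid c\in a\cdot b\},
\]
and extend the product to subsets by taking unions. In this notation the definitions of \cite{CC} read as follows.

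\begin{definition}
The triple $(\G,L,I)$ is a \textbf{relational symplectic groupoid} if:
\begin{itemize}
\item[\textbf{A.1}] $L$ is invariant under cyclic permutations.
\item[\textbf{A.2}] $I^2=\Id$.
\item[\textbf{A.3}] $I(a\cdot b)=Ib\cdot Ia$.
\item[\textbf{A.4}] $(a\cdot b)\cdot c=a\cdot(b\cdot c)$, and the graph $L_4\subset\overline{\G}^3\times\G$ of this triple product is an immersed Lagrangian.
\item[\textbf{A.5}] $L_1=\bigcup_a a\cdot Ia$ is an immersed Lagrangian, and $L_1\cdot L_1=L_1$.
\item[\textbf{A.6}] $L_1\cdot a=a\cdot L_1$. The relation $L_2=\{(a,b)\mid b\in L_1\cdot a\}\subset\overline\G\times\G$ is a symmetric immersed Lagrangian that commutes with $I$ and satisfies $L_2\circ L_1=L_1$ and $L_2\circ L_3=L_3\circ(L_2\times L_2)=L_3$.
\end{itemize}
It is \textbf{regular} (an RRSG) if moreover:
\begin{itemize}
\item[\textbf{A.7}] $C=L_2(\G)$ is an immersed submanifold.
\item[\textbf{A.8}] $L_2$ has finite codimension in $C\times C$, and $M=L_1/L_2$ is a finite dimensional manifold, with smooth quotient map.
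\item[\textbf{A.9}] $\{(a,[e])\mid e\in L_1,\ e\cdot a\neq\emptyset\}$ is the graph of a surjective submersion $s\colon C\to M$ that is constant on the classes of $L_2$, and the functions $s^*f$ are Hamiltonian on $C$.
\end{itemize}
\end{definition}

By \cite[\S3]{CC}, the quotient $G=C/L_2$ of an RRSG is a groupoid over $M$, with source $s$ and target $t=s\circ I$, and
\[
L_3=\{(a,b,c)\in C^3\mid [a][b]=[c]\}.
\]
We call the RRSG \emph{source connected} if the fibers of $s\colon C\to M$ are connected. It \emph{integrates} $(M,\Pi)$ if $s$ is a forward Dirac map; when $C=\G$ is finite dimensional, this means that $s$ is Poisson. For integrable $M$, \cite{CC} also asks for an equivalence with a symplectic groupoid. This holds for all the integrations we construct.

\subsection{Equivalences}
A \emph{morphism} is an immersed Lagrangian $F\subset\overline\G\times\G'$ such that
\begin{equation}\label{morph}
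F\circ I=I'\circ F,\qquad F(a\cdot b)=F(a)\cdot F(b).
\end{equation}
It is an \emph{equivalence} if its transpose $F^\dagger$ is a morphism too \cite[\S2.4]{CC}. The empty relation satisfies these identities, so a comparison of integrations has to ask for more.

\begin{definition}
An equivalence between two RRSG with base $M$ is an \textbf{equivalence over $M$} if it has domain $C$ and range $C'$, and $s(a)=s'(a')$ for all $(a,a')\in F$. It is \textbf{strict} if in addition $F^\dagger\circ F=L_2$ and $F\circ F^\dagger=L_2'$.
\end{definition}

\begin{remark}
The last two identities appear in \cite[\S2.4]{CC}, but they are not automatic. The covering $T^*\R\to\R\times\R/\Z$ is an equivalence over $\R$, and such coverings are used as equivalences in \cite[\S9]{CC}. These two groupoids are not strictly equivalent, since a strict equivalence induces an isomorphism $G\cong G'$. So uniqueness can only hold in the nonstrict sense.
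\end{remark}

To produce Lagrangians in infinite dimensions we use the following variant of a lemma in \cite[\S2.2]{CC}.

\begin{lemma}\label{linear}
Let $W\supset W^\perp$ be a subspace of a weak symplectic vector space $E$, with $V=W/W^\perp$ of finite dimension. The preimage $\Lambda\subset W$ of a Lagrangian subspace of $V$ is Lagrangian in $E$.
\end{lemma}
\begin{proof}
Clearly $\Lambda\subset\Lambda^\perp$. If $v\in\Lambda^\perp$, then $\omega(v,\cdot)|_W$ descends to $V$, so it equals $\omega(w,\cdot)|_W$ for some $w\in W$. Then $v-w\in W^\perp$, and hence $v\in W$. The class of $v$ is orthogonal to $\Lambda/W^\perp$, so $v\in\Lambda$.
\end{proof}

\section{The clean case}

\begin{definition}
An RRSG is \textbf{clean} if $C$ is injectively immersed, $I$ restricts to a diffeomorphism of $C$, and the Lagrangian immersion parametrizing $L_3$ can be chosen to be a smooth map to $C^3$ whose first two components form a submersion onto $C\times_MC=\{(a,b)\mid t(a)=s(b)\}$.
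\end{definition}

In this section we describe clean RRSG by finite dimensional data.

\subsection{Symplectic atlases}
Let $G\rightrightarrows M$ be a groupoid, with no smooth structure on its arrows. Given a map $q$ from a symplectic manifold $U$ to $G$, a \emph{transition} is a symplectomorphism $\psi$ between open subsets of $U$ with $q\psi=q$.

\begin{definition}
A \textbf{symplectic atlas} of $G$ is a surjection $q\colon U\to G$ from a Hausdorff symplectic manifold of dimension $2n$ such that:
\begin{itemize}
\item[\textbf{B.1}] $\{(a,b)\mid q(a)=q(b)\}$ is the union of the graphs of countably many transitions.
\item[\textbf{B.2}] The maps $sq$ and $tq$, again denoted by $s$ and $t$, are submersions.
\item[\textbf{B.3}] Near every point of $M$, $U$ and $U\times_MU$, respectively, there are smooth maps $e$, $\iota$ and $\mu$ to $U$ with
\begin{align*}
q e(x)&=1_x, & q\iota(a)&=q(a)^{-1}, & q\mu(a,b)&=q(a)q(b),\\
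e^*\omega&=0, & \iota^*\omega&=-\omega, & \mu^*\omega&=\pr_1^*\omega+\pr_2^*\omega.
\end{align*}
\end{itemize}
\end{definition}

By composing with a transition, we can move the value of $e$, $\iota$ or $\mu$ at a given point anywhere in its fiber of $q$.

A map $q'$ from a symplectic manifold $U'$ to $G$ is \emph{\'etale} if it is locally of the form $q\phi$, with $\phi$ a symplectic open embedding. If $q'$ is also surjective and $U'$ is Hausdorff, then $q'$ is again a symplectic atlas. Indeed, countably many $\phi_i$ suffice, the maps $\phi_j^{-1}\psi\phi_i$ give B.1, and $e,\iota,\mu$ are transported by the $\phi_i$ once their values are moved into the image of some $\phi_j$. A morphism $\Phi\colon H\to G$ of groupoids with atlases is \emph{\'etale} if it covers the identity of $M$ and its composite with the atlas of $H$ is \'etale.

We give $G$ the quotient topology. By B.1, \'etale maps to $G$ are open. Hence the components of $s^{-1}(x)\subset U'$ have open images in $s^{-1}(x)\subset G$, and we obtain the following.

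\begin{lemma}\label{chain}
Suppose that $G$ has connected source fibers and that $U'\to G$ is \'etale and surjective. Then any two components of $s^{-1}(x)\subset U'$ are joined by a finite chain of components in which consecutive ones have overlapping images in $G$.\qed
\end{lemma}

\subsection{Atlases and clean RRSG}

\begin{proposition}\label{toRSG}
Let $q\colon U\to G$ be a symplectic atlas and $I$ an antisymplectic involution of $U$ with $q(Ia)=q(a)^{-1}$. Let $L$ consist of the triples for which $q(a)q(b)q(c)$ is a unit. Then $(U,L,I)$ is a clean RRSG with $C=U$ and $C/L_2=G$.
\end{proposition}
\begin{proof}
The set $a\cdot b$ is the fiber of $q$ over $q(a)q(b)$, the set $L_1$ is the preimage of the units, and $L_2$ is the relation in B.1. Since $q$ is onto, the identities in A.1--A.6 follow from the groupoid axioms. By B.1, B.3 and second countability, $L_1$ is a countable union of images of maps $e$, and $L_2,L_3,L_4$ are countable unions of graphs of maps $\psi$, $\mu$ and $\mu'\circ(\mu\times\Id)$. These pieces are isotropic of dimensions $n,2n,3n,4n$, so they are Lagrangian. Axioms A.7--A.9 hold because $C=U$ is a finite dimensional symplectic manifold and $s$ is a submersion. The graphs of the maps $\mu$ give a clean parametrization of $L_3$.
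\end{proof}

\begin{proposition}\label{toAtlas}
In a clean RRSG, $C$ is coisotropic and $TC^\perp$ is a foliation of codimension $2n$. Let $\rho_i\colon O_i\to U_i$ be the projections along the plaques of a countable cover of $C$ by foliation charts. Then $C\to G$ induces a symplectic atlas $U=\bigsqcup U_i\to G$.
\end{proposition}
\begin{proof}
Write $K=TC^\perp$, and let $\Lambda\subset T_aC\oplus T_bC\oplus T_cC$ be a tangent space of the clean parametrization of $L_3$. As $\Lambda=\Lambda^\perp$, it contains $K_a\oplus K_b\oplus K_c$. Every point of $C$ occurs in each of the three positions, so $C$ is coisotropic. On $L_3$ we have
\begin{equation}\label{ends}
s(a)=s(c),\qquad t(a)=s(b),\qquad t(b)=t(c),
\end{equation}
and therefore $ds$ and $dt$ vanish on $K$.

The space $V_a=T_aC/K_a$ has finite dimension $d_a$. Indeed, by A.8 a tangent space of $L_2$ at $(a,a)$ gives an isotropic subspace of finite codimension in $\overline V_a\oplus V_a$, and the form embeds this subspace in the dual of the quotient by it.

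The image $\underline\Lambda$ of $\Lambda$ in $V_a\oplus V_b\oplus\overline V_c$ is Lagrangian. By cleanness it projects onto a space of dimension $d_a+d_b-n$. Thus
\[
d_a+d_b\le d_c+2n.
\]
A triple $(e,e,e)$ with $e\in L_1$ gives $d_e\le2n$. A triple $(a,Ia,e)$ then gives $d_a\le 2n$, since $d_{Ia}=d_a$.

For $\xi\in T^*_{t(b)}M$ define $\xi^b\in V_b$ by $\omega(\xi^b,\cdot)=t^*\xi$. By \eqref{ends}, the vector $(0,\xi^b,\xi^c)$ is orthogonal to $\underline\Lambda$. Hence
\begin{equation}\label{invariant}
(0,\xi^b,\xi^c)\in\underline\Lambda,\qquad\text{and so}\qquad ds(\xi^b)=0 .
\end{equation}
Since $\xi\mapsto\xi^b$ is injective, $n\le d_b-n$. So the closed form $\omega|_C$ has constant rank $2n$. By the Frobenius theorem its kernel $K$ is a foliation, and $\omega$ descends to symplectic forms on the $U_i$.

Compose the parametrization of $L_3$ locally with three of the $\rho_i$. The resulting map has rank $3n$, and its first two components form a submersion to $U\times_MU$, which has dimension $3n$. So the third component is locally a smooth function $\mu$ of the first two, with Lagrangian graph. The parametrization is a local diffeomorphism to the preimage of this graph in $C^3$, because the tangent spaces agree. Applied at a triple $(e,a,a)$, this shows that $C\to G$ is locally constant on the leaves. It therefore induces $q\colon U\to G$, and countably many graphs of maps $\mu$ cover $\{q(a)q(b)=q(c)\}$.

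The maps $\iota$ are induced by $I$. For a local section $\sigma$ of $s$, put $e(x)=\mu(\sigma(x),\iota\sigma(x))$. Finally, the maps $a\mapsto\mu(e(s(a)),a)$ are local symplectomorphisms, and countably many restrictions of them give B.1.
\end{proof}

We always equip the groupoid $G$ of a clean RRSG with this atlas. The RRSG integrates $(M,\Pi)$ exactly when $s\colon U\to M$ is Poisson, or equivalently when $t$ is anti-Poisson. If it is source connected, then $G$ has connected source fibers, because $C\to G$ is continuous.

\subsection{Equivalences from \'etale morphisms}

\begin{lemma}\label{span}
Let $\G,\G'$ be clean RRSG over $M$, let $H$ be a groupoid with a symplectic atlas, and let $\Phi\colon H\to G$ and $\Phi'\colon H\to G'$ be surjective \'etale morphisms. Then
\[
F=\{(a,a')\in C\times C'\mid [a]=\Phi(g)\text{ and }[a']=\Phi'(g)\text{ for some }g\in H\}
\]
is an equivalence over $M$. It is strict if $\Phi$ and $\Phi'$ are bijective.
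\end{lemma}
\begin{proof}
Cover the atlas of $H$ by countably many open sets on which $\Phi$ and $\Phi'$ lift to symplectic open embeddings $\phi$ and $\phi'$. Then $F$ is a countable union of submanifolds
\[
\{(a,a')\mid \rho'_j(a')=\psi'\phi'\phi^{-1}\psi\rho_i(a)\},
\]
where $\psi,\psi'$ are transitions. They are Lagrangian by Lemma \ref{linear}.

Clearly $F$ commutes with the inversions, preserves $s$ and $t$, and has domain $C$ and range $C'$. Multiplying in $H$ gives $F(a)\cdot F(b)\subset F(a\cdot b)$. Conversely, let $c\in a\cdot b$, and let $(c,c')\in F$ come from $g\in H$. Choose $g_1$ with $\Phi(g_1)=[a]$ and put $g_2=g_1^{-1}g$, so that $\Phi(g_2)=[b]$. Representatives $a',b'$ of $\Phi'(g_1),\Phi'(g_2)$ satisfy $a'\in F(a)$, $b'\in F(b)$ and $c'\in a'\cdot b'$. This proves \eqref{morph}, and the same argument applies to $F^\dagger$. The last assertion is immediate.
\end{proof}

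\section{Examples of clean relational symplectic groupoids}

\subsection{Symplectic groupoids}
A symplectic groupoid is a clean RRSG, since $L_3$ is the graph of its multiplication.

\subsection{The phase space of the Poisson sigma model}
Let $(M,\Pi)$ be a Poisson manifold. Let $T^*PM$ be the manifold of paths $\gamma=(X,\eta)\colon[0,1]\to T^*M$, with $X$ of class $\mathcal C^{k+1}$ and $\eta$ of class $\mathcal C^k$ for a fixed finite $k$. It carries the weak symplectic form
\[
\Omega=d\Theta,\qquad \Theta=\int_0^1\langle\eta(\tau),\delta X(\tau)\rangle\,d\tau .
\]
Let $C_\partial$ be the set of \emph{cotangent paths}, those with $\dot X=\Pi^\sharp\eta$. We use three known results.
\begin{enumerate}[1.]
\item $C_\partial$ is a coisotropic submanifold. Its characteristic distribution is a foliation of codimension $2n$, whose leaves are the cotangent homotopy classes \cite{CF,CrF1,CrF2}.
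\item Reparametrization preserves these classes. Under concatenation they form a groupoid $\Sigma(M)$, with $s(\gamma)=X(0)$ and $t(\gamma)=X(1)$ \cite{CF,CrF1}.
\item Let $I$ be path reversal, and let $L$ consist of the triples of cotangent paths whose classes multiply to a unit. Then $(T^*PM,L,I)$ is an RRSG integrating $(M,\Pi)$, with $C=C_\partial$ and $C/L_2=\Sigma(M)$ \cite[Theorem 8.1]{CC}. For the Poisson property of $s$, see also \cite[Theorem 1.1]{TZ}.
\end{enumerate}
The transversal argument in the next proof is that of \cite{TZ}.

\begin{proposition}\label{paths}
The RRSG $T^*PM$ is clean and source connected.
\end{proposition}
\begin{proof}
The paths $\tau\mapsto(X(r\tau),r\eta(r\tau))$, for $0\le r\le1$, join $\gamma$ to a constant path within its source fiber.

Take countably many foliation charts $\rho_i\colon O_i\to U_i$ covering $C_\partial$. Each $O_i\cap O_j$ is covered by countably many open sets on which $\rho_j=\psi\rho_i$ for a symplectomorphism $\psi$. The finite composites of these maps form a countable family $\Psi$, and two points of $\bigsqcup U_i$ represent the same leaf exactly when a member of $\Psi$ relates them.

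Concatenation, after a fixed reparametrization that is constant near the endpoints, is a smooth map $m\colon C_\partial\times_MC_\partial\to C_\partial$ with $m^*\Theta=\pr_1^*\Theta+\pr_2^*\Theta$. On a small product of plaques, $\rho_lm$ takes only countably many values, so it is constant. Hence locally $\rho_lm=\mu\circ(\rho_i\times\rho_j)$, where the graph of $\mu$ is isotropic of dimension $3n$. It follows that $L_3$ is a countable union of submanifolds
\[
\{(a,b,c)\mid \rho_{l'}(c)=\psi\mu(\rho_i(a),\rho_j(b))\},\qquad\psi\in\Psi .
\]
Each is Lagrangian by Lemma \ref{linear} and projects submersively to $C_\partial\times_MC_\partial$.
\end{proof}

In particular, $\Sigma(M)$ has a symplectic atlas and connected source fibers.

\section{Integration of Poisson manifolds in finite dimensions}

This section is devoted to our main result.

\begin{theorem}\label{main}
Every Poisson manifold $(M,\Pi)$ of dimension $n$ is integrated by a clean RRSG $(\G,L,I)$ such that:
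\begin{enumerate}[1.]
\item $\G$ is a Hausdorff, second countable symplectic manifold of dimension $2n$, and $C=\G$;
\item all fibers of $s$ and of $t$ are connected;
\item $\G/L_2=\Sigma(M)$, and $\G$ is strictly equivalent over $M$ to $T^*PM$.
\end{enumerate}
No RRSG with base $M$ has dimension less than $2n$.
\end{theorem}

We start from the atlas $q\colon U\to\Sigma(M)$ and modify it twice. We first unwind it, so that every component of a source fiber passes infinitely often over each arrow in its image. This makes room for infinitely many disjoint slits, along which we then attach bridges between the components. We assume $n\ge2$ until \S\ref{conclusion}.

\subsection{Unwinding the atlas}
Write $a\approx b$ when $a$ and $b$ lie in the same component of a fiber of $s$.

\begin{lemma}\label{unwind}
There is an \'etale surjection $q\colon W\to\Sigma(M)$, with $W$ Hausdorff, together with:
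\begin{enumerate}[1.]
\item an antisymplectic involution $I$ that satisfies $q(Ia)=q(a)^{-1}$ and preserves no component of $W$;
\item a symplectomorphism $\theta$ of $W$ with $q\theta=q$ and $\theta a\approx a$ for all $a$;
\item a continuous function $h\colon W\to\R$ with $hI=h$ and $h\theta=h+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a_0\in U$. Since $n\ge2$, there are coordinates $(z,u)\in\mathbb C\times\R^{2n-2}$ centered at $a_0$ such that $dz$ maps both $\ker ds$ and $\ker dt$ onto $\mathbb C$. On a small coordinate ball, choose vector fields $Y^s_\zeta\in\ker ds$ and $Y^t_\zeta\in\ker dt$, real linear in $\zeta\in\mathbb C$, and a constant $\kappa>0$, such that both families satisfy
\[
dz(Y_\zeta)=\zeta,\qquad |du(Y_\zeta)|\le\kappa|\zeta| .
\]
For small $r$ and $0<\kappa|z_0|<r$, the set
\[
D=\{\kappa|z-z_0|+|u|<r\}
\]
has compact closure in the ball, and $D^*=D\setminus\{z=z_0\}$ contains $a_0$.

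Let $a\in D^*$. Along the integral curve of $Y^s_{z_0-z(a)}$ starting at $a$, the function $\kappa|z-z_0|+|u|$ does not increase for times in $[0,1]$. So the curve stays in $D$, and it first meets $\{z=z_0\}$ at time $1$. There $z$ is a submersion on the fiber of $s$. Follow the curve almost to its end, circle $\{z=z_0\}$ inside the fiber, and return. This gives a loop at $a$, in $D^*$ and in a fiber of $s$, along which $z-z_0$ winds once. In the same way there is such a loop in the fiber of $t$.

Consider the infinite cyclic covering
\[
\widetilde D=\{(a,w)\in D^*\times\mathbb C\mid \exp(2\pi i w)=z(a)-z_0\},
\]
with $\omega$ and $q$ pulled back from $D^*$. Put $\theta(a,w)=(a,w+1)$ and $h(a,w)=\operatorname{Re}w$. The two loops lift to paths from $(a,w)$ to $\theta(a,w)$, one in a fiber of $s$ and one in a fiber of $t$.

Countably many sets $D^*$ cover $U$. Let $W^+$ be the disjoint union of their coverings. Let $W^-$ be a second copy, with the same $\theta$ and $h$, but with the form $-\omega$ and the map $a\mapsto q(a)^{-1}$. This map is \'etale by B.3, and the source fibers of $W^-$ are the target fibers of $W^+$. Take $W=W^+\sqcup W^-$, and let $I$ exchange the copies.
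\end{proof}

\subsection{Cutting slits}
Let $N\subset W$ be open. Call a compact set $S\subset N$ \emph{removable in $N$} if each point of $S$ has, both in its fiber of $s$ and in its fiber of $t$, an open neighborhood contained in $N$ in which the complement of $S$ is connected and dense. Transitions and $I$ preserve this property.

\begin{lemma}\label{slit}
Every $a\in N$ is the center of an open coordinate ball $E$, with compact closure in $N$, whose closed equatorial disc $S$ is transverse to the fibers of $s$ and $t$ and is removable in $N$.
\end{lemma}
\begin{proof}
Choose a function $y$ with $y(a)=0$ whose differential at $a$ vanishes on neither $\ker ds$ nor $\ker dt$. Choose two coordinate cubes in $N$ centered at $a$, one adapted to the submersion $s$ and one to $t$, each having $y$ among its fiber coordinates. Take a coordinate ball $E$ of the first cube with closure in both, and put $S=\overline E\cap\{y=0\}$. A plaque of either cube is an open $n$-cube, which meets $S$ in a compact subset of the hyperplane $y=0$. As $n\ge2$, that subset is not the whole hyperplane section, so its complement is connected and dense.
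\end{proof}

Let $\psi$ be one of the countably many transitions of $W$ in B.1, and let $a$ be in its domain. Choose a connected open neighborhood $N$ of $a$ in that domain on which $h$ and $h\psi$ are bounded. Choose $E$ and $S$ by Lemma \ref{slit}. By transversality, every $b$ near $a$ is joined to some $c\in S\cap E$ by a path in $N$ and in a fiber of $s$. Then $b\approx c$ and $\psi b\approx\psi c$. By second countability, we obtain a sequence $(\psi_j,N_j,E_j,S_j)$, $j\ge1$, of such data with the property
\begin{equation}\label{links}
q(a)=q(b)\ \Longrightarrow\ a\approx c\ \text{ and }\ b\approx\psi_jc\quad\text{for some $j$ and some }c\in S_j\cap E_j .
\end{equation}

Replace $N_j,E_j,S_j$ by their images under $\theta^{k_j}$, and replace $\psi_j$ by $\theta^{l_j}\psi_j\theta^{-k_j}$. For any integers $k_j,l_j$ this preserves \eqref{links}, because $\theta a\approx a$. Choose them successively so that
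\[
h(N_1),\ h(\psi_1N_1),\ h(N_2),\ h(\psi_2N_2),\ \dots
\]
lie in disjoint bounded intervals of $(0,\infty)$ that tend to infinity. Now add the mirror data
\[
(\psi_{-j},N_{-j},E_{-j},S_{-j})=(I\psi_jI,\,IN_j,\,IE_j,\,IS_j).
\]
Since $hI=h$ and $I$ preserves no component, all the sets $N_j$ and $\psi_jN_j$, for $j\neq0$, are pairwise disjoint and form a locally finite family. Therefore
\[
W_0=W\setminus\bigcup_{j\ne0}(S_j\cup\psi_jS_j)
\]
is open and invariant under $I$. It contains $\{h<0\}$, so it still maps onto $\Sigma(M)$.

\begin{lemma}\label{stillconnected}
If $A$ is a component of a source fiber of $W$, then $A\cap W_0$ is nonempty and connected.
\end{lemma}
\begin{proof}
Every point of $A$ has an open neighborhood in $A$ whose intersection with $W_0$ is connected and dense in it. So every locally constant function on $A\cap W_0$ extends to a locally constant function on $A$.
\end{proof}

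\subsection{Attaching bridges}
Let $E_j^+$ and $E_j^-$ be the two halves of $E_j\setminus S_j$, labeled so that $IE_j^\pm=E_{-j}^\pm$. Define
\[
f_j\colon E_j\setminus S_j\to W_0,\qquad f_j=\Id\ \text{ on }E_j^+,\qquad f_j=\psi_j\ \text{ on }E_j^- .
\]
These are symplectic open embeddings with disjoint images. Let $\G$ be obtained from the disjoint union of $W_0$ and all the $E_j$ by gluing along the $f_j$.

\begin{proposition}\label{bridges}
The space $\G$ is a Hausdorff, second countable symplectic manifold of dimension $2n$. The maps $q$ and $I$ induce an \'etale surjection $\G\to\Sigma(M)$ and an antisymplectic involution that covers inversion. The fibers of $s$ and $t$ on $\G$ are connected.
\end{proposition}
\begin{proof}
We have glued countably many symplectic manifolds along symplectomorphisms of open sets. The result is Hausdorff if the graph of each $f_j$ is closed in $E_j\times W_0$. This is so: if points of $E_j\setminus S_j$ converge to a point of $S_j\cap E_j$, their images can accumulate only in $S_j\cup\psi_jS_j$, which has been deleted. The maps $q$ and $I$ descend because $qf_j=q$ and $If_j=f_{-j}I$.

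Fix $x\in M$. By transversality, every point of $s^{-1}(x)\subset\G$ is joined within this fiber to a point of $W_0$. Let $A,A'$ be components of $s^{-1}(x)\subset W$ whose images in $\Sigma(M)$ overlap. By \eqref{links}, there is $c\in S_j\cap E_j$ with $c\in A$ and $\psi_jc\in A'$. Take a short path in $E_j\cap s^{-1}(x)$ that crosses $S_j$ at $c$. In $\G$ it joins $A\cap W_0$ to $A'\cap W_0$. By Lemmas \ref{stillconnected} and \ref{chain}, the fiber $s^{-1}(x)\subset\G$ is connected. The same holds for $t=sI$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}
If $n\ge2$, take the atlas $\G\to\Sigma(M)$ and the involution of Proposition \ref{bridges}. If $n\le1$, then $\Pi=0$ and $\Sigma(M)=T^*M$, and we take $\G=T^*M$ with its inversion. In both cases Proposition \ref{toRSG} gives a clean RRSG with properties 1 and 2 and with quotient $\Sigma(M)$. Its source map is Poisson, because locally it is that of $U$. Lemma \ref{span}, with $H=\Sigma(M)$ and $\Phi=\Phi'=\Id$, gives the strict equivalence with $T^*PM$.

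For the lower bound, consider an RRSG over $M$ of dimension $2d$. Then $L_1$ is parametrized by a second countable manifold of dimension $d$ that maps smoothly onto $M$. By Sard's theorem, $d\ge n$.\qed

\section{Equivalences of RRSG}

We turn to the conjectures of \cite[\S9]{CC}.

\subsection{Uniqueness in the clean case}

\begin{theorem}\label{unique}
Any two clean, source connected RRSG that integrate the same Poisson manifold $(M,\Pi)$ are equivalent over $M$.
\end{theorem}

In particular, if $M$ is integrable, each of them is equivalent to every source connected symplectic groupoid of $M$. The theorem follows from Proposition \ref{toAtlas}, Lemma \ref{span} and the next result.

\begin{proposition}\label{lie2}
Let $q\colon U\to G$ be a symplectic atlas for which $s\colon U\to(M,\Pi)$ is Poisson. Then there is an \'etale morphism $\Phi\colon\Sigma(M)\to G$. It is surjective if $G$ has connected source fibers.
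\end{proposition}
\begin{proof}
For $b\in U$ and $\xi\in T^*_{t(b)}M$, define $\xi^b$ by $\omega(\xi^b,\cdot)=t^*\xi$. The argument for \eqref{invariant}, applied to the Lagrangian graph of $\mu$, gives
\begin{equation}\label{left}
ds(\xi^b)=0,\qquad d\mu(0,\xi^b)=\xi^{\mu(a,b)} .
\end{equation}
So $\xi\mapsto\xi^b$ is an isomorphism onto $\ker d_bs$. Since $t$ is anti-Poisson, $dt(\xi^b)=\Pi^\sharp\xi$.

A \emph{lift} of a cotangent path $\gamma=(X,\eta)$ over a subinterval of $[0,1]$ is a curve $g$ in $U$ with $t(g)=X$ and $\dot g=\eta^g$. Lifts exist for a short time, and are unique, for any initial value over $X(\tau_0)$. Indeed, in coordinates on $M$ they are integral curves of $b\mapsto\sum_i\eta_i(\tau)(dx^i)^b$, and the projection of such a curve by $t$ solves the same differential equation as $X$.

Let $g,g'$ be lifts over the same interval. Given $\tau_0$, choose $a$ and $\mu$ with $\mu(a,g(\tau_0))=g'(\tau_0)$. By \eqref{left}, $\mu(a,g(\tau))$ is a lift, so it equals $g'(\tau)$ near $\tau_0$. Thus $q(g')q(g)^{-1}$ is locally constant, and hence constant. Consequently the arrow
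\[
q(g(\tau_0))^{-1}q(g(\tau_1))
\]
does not depend on the lift over $[\tau_0,\tau_1]$. Let $\hol(\gamma)$ be the product of these arrows over a sufficiently fine partition of $[0,1]$. It is an arrow from $X(0)$ to $X(1)$. It is unchanged by refinement and by reparametrization, and it is multiplicative under concatenation.

We now lift $\hol$ to $U$ near a given path. By compactness, we can choose the partition so that the lift $g^j$ over $[\tau_{j-1},\tau_j]$ starts at $e_j(X(\tau_{j-1}))$, with $e_j$ as in B.3. The same choice works for all paths in a neighborhood $O\subset C_\partial$, and it gives smooth maps $g^j_\tau\colon O\to U$. By Cartan's formula and $e_j^*\omega=0$,
\[
\frac{d}{d\tau}(g^j_\tau)^*\omega=d\langle\eta(\tau),\delta X(\tau)\rangle,\qquad (g^j_{\tau_{j-1}})^*\omega=0 .
\]
After shrinking $O$, multiply the endpoints $g^j_{\tau_j}$ by means of maps $\mu$. We obtain a smooth map $\phi\colon O\to U$ with $q\phi=\hol$ and
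\[
\phi^*\omega=\sum_j (g^j_{\tau_j})^*\omega=d\Theta=\Omega .
\]
Since $\Omega$ has rank $2n=\dim U$ on $C_\partial$, the map $\phi$ is a submersion with $\ker d\phi=\ker\Omega$. So $\hol$ is constant on the leaves and defines a morphism $\Phi\colon\Sigma(M)\to G$. The maps $\phi$ induce local symplectomorphisms between the atlases, so $\Phi$ is \'etale.

Finally, every smooth path $g$ in a source fiber of $U$ is a lift of the cotangent path defined by $\dot g=\eta^g$. Hence $q(g(0))^{-1}q(g(1))$ lies in the image of $\Phi$. If $G$ has connected source fibers, Lemma \ref{chain} shows that every arrow is a product of such elements.
\end{proof}

One manifold therefore carries all of these integrations.

\begin{corollary}
Let $(\G,L,I)$ be as in Theorem \ref{main}. Every clean, source connected RRSG $\G'$ integrating $(M,\Pi)$ is strictly equivalent over $M$ to $(\G,L'',I)$, for a suitable $L''$.
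\end{corollary}
\begin{proof}
The composite $\G\to\Sigma(M)\to G'$ is an \'etale surjection, hence an atlas. Apply Proposition \ref{toRSG}, and then Lemma \ref{span} with $H=G'$.
\end{proof}

\subsection{Necessity of the hypotheses}
From now on $M=\R$ and $\Pi=0$. We write $(x,p)$ for the points of the symplectic groupoid $T^*\R$.

\begin{example}
Connectedness is needed. The action groupoid $G=\Z\ltimes T^*\R$, with $s(k,x,p)=x$ and $t(k,x,p)=x+k$, is a symplectic groupoid of $M$. Suppose that $F\subset\overline G\times T^*\R$ is a morphism with $F(a)\ne\emptyset$. Write $a=gb$ with $t(g)=s(g)+1$. By \eqref{morph}, $F(g)\neq\emptyset$. Every element of $T^*\R$ is composable with itself, so $F(g\cdot g)=F(g)\cdot F(g)\ne\emptyset$. But $g\cdot g=\emptyset$. So there is no nonempty morphism from $G$ to $T^*\R$.
\end{example}

Cleanness is needed as well.

\begin{theorem}\label{counter}
There are two source connected RRSG of dimension $2$ integrating $(\R,0)$, each equivalent over $\R$ to $T^*\R$, that are not equivalent to each other over $\R$.
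\end{theorem}
\begin{proof}
Call $\nu\colon\R\to(\frac32,2)$ \emph{admissible} if it is an increasing homeomorphism with smooth inverse. The sets $p=m\nu(x)$, for $m\in\Z$, are then smooth curves, possibly with vertical tangents. Let $\G_\nu=\R\times(-1,1)\subset T^*\R$, with $I(x,p)=(x,-p)$ and
\[
L=\{x_1=x_2=x_3,\quad p_1+p_2+p_3\in\Z\nu(x_1)\}.
\]
The strip maps onto the bundle of groups $\R/\Z\nu(x)$, so the identities in A.1--A.6 hold. Each $L_i$ is the preimage of the above curves under the reduction of the coisotropic submanifold $\{x_1=\dots=x_i\}$, so it is an immersed Lagrangian. Moreover, $L_1$ is the zero section and $s=t=x$. Thus $\G_\nu$ is a source connected RRSG integrating $(\R,0)$. The relation $\{x=x',\ p'-p\in\Z\nu(x)\}$ is an immersed Lagrangian for the same reason. By the algebraic part of the proof of Lemma \ref{span}, it is an equivalence over $\R$ with $T^*\R$.

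Suppose that $F$ is an equivalence over $\R$ from $\G_\nu$ to $\G_{\nu'}$. It is an immersed Lagrangian inside $\{x=x'\}$, so it is tangent to $\partial_p+\partial_{p'}$. Hence it contains a segment in this direction through each of its points. Also, the map $(x,p'-p)$ has rank one on $F$, so its image $\Gamma$ is a countable union of compact, smoothly embedded arcs.

Fix $x$, and let $F_x\subset(-1,1)^2$ be the fiber of $F$, which is nonempty. By \eqref{morph}, the set
\[
F_x+\bigl(\Z\nu(x)\times\Z\nu'(x)\bigr)
\]
is a subgroup of $\R^2$. It contains a segment parallel to the diagonal, so it contains the diagonal, and therefore the point $(0,\nu(x)-\nu'(x))$. Since $\nu(x)$ and $\nu'(x)$ lie in $(\frac32,2)$, no other point of $(-1,1)^2$ is congruent to this one. So this point lies in $F_x$. We conclude that \emph{the graph of $\nu-\nu'$ lies in $\Gamma$}. It remains to choose $\nu$ and $\nu'$ for which this is impossible.

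For $k\ge2$ let $\alpha_k=4^{-k^2}$, and let $\beta_k$ satisfy $|\beta_k-4^{-k}|\le4^{-k}/16$. For sequences $\epsilon=(\epsilon_k)_{k\ge2}$ of zeros and ones, the points
\[
x_\epsilon=\sum\epsilon_k\alpha_k,\qquad p_\epsilon=\tfrac74+\sum\epsilon_k\beta_k
\]
form Cantor sets $Z\subset\R$ and $P\subset(\frac32,2)$. Both are ordered lexicographically, and $Z$ has measure zero. We claim that some admissible $\nu$ satisfies $\nu(x_\epsilon)=p_\epsilon$.

A gap of $P$ created by the $k$-th digit has length at least $4^{-k}/2$, and the corresponding gap of $Z$ has length at most $\alpha_k$. On each gap of $P$ place a rescaled copy of a fixed bump function, positive exactly on that gap, whose integral is the length of the corresponding gap of $Z$. The sum of the bumps for the $k$-th digit has $\mathcal C^r$ norm $O(\alpha_k4^{k(r+1)})$. This is summable for every $r$, so the sum of all the bumps is smooth. Its primitive that vanishes at $\frac74$ sends $p_\epsilon$ to $x_\epsilon$, because $Z$ has measure zero. This primitive is strictly increasing on the convex hull of $P$ and flat at the two endpoints. So it extends from the convex hull to a smooth increasing homeomorphism $(\frac32,2)\to\R$, whose inverse proves the claim.

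Take $\beta_k=4^{-k}+(-1)^k\alpha_k$ for $\nu$, and $\beta_k=4^{-k}$ for $\nu'$. Then
\[
(\nu-\nu')(x_\epsilon)=\sum(-1)^k\epsilon_k\alpha_k .
\]
If $F$ existed, then by Baire's theorem the graph of $\nu-\nu'$ over some nonempty open subset of $Z$ would lie on a single smooth arc. Changing the $k$-th digit of a point of that subset gives, for large $k$, arbitrarily short secants of slope $(-1)^k$ through one point of the arc. This is impossible.
\end{proof}

\begin{remark}
The second conjecture of \cite[\S9]{CC} proposes that integration and passage to the base give an equivalence between Poisson manifolds with coisotropic relations and RRSG with their morphisms. The Lagrangians $\R\times\{0\}$ and $\R\times\Z$ are different morphisms from the point to $T^*\R$, and they induce the same relation between the bases. So passage to the base is not faithful, even on source connected symplectic groupoids. It can only be part of an equivalence after morphisms are restricted or identified.
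\end{remark}

\end{document}
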